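\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\up}{\upsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Nonconventional sums of random fields]{A short proof of the
nonconventional invariance principle for random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

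\begin{abstract}\noindent
Kifer proved a functional central limit theorem for nonconventional sums of
mixing random fields by means of blocks and mixingales. We give a short
self-contained proof under the same assumptions. A single estimate of
characteristic functions yields both the Gaussian limits and tightness.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Nonconventional ergodic theorems (see \cite{Fu} and \cite{Be}) describe
averages of products $f_1\circ T^{q_1(n)}\cdots f_\ell\circ T^{q_\ell(n)}$,
in which one system is observed at several times depending on $n$. Gaussian
fluctuations of such averages for mixing processes were established in
\cite{Ki1} and \cite{KV}. In \cite{Ki2} Kifer passed to random fields
$X(n)$, $n\in\bbZ^\nu$, and showed that
\begin{equation}\label{xi}
\xi_N(t)=N^{-\nu/2}\sum_{n:\,0\le n_l\le Nt_l\ \forall l}
\big(F(X(q_1(n)),\dots,X(q_\ell(n)))-\bar F\big),\quad t\in[0,1]^\nu,
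\end{equation}
converges in distribution to a Gaussian random field. Here $q_j(n)=jn$ for
$j\le k$, the other $q_j$ grow faster, and $\bar F$ is a centering constant.

The proof in \cite{Ki2} groups the summands into large and small shells and
applies limit theorems for mixingale arrays. It uses a conditional expectation
estimate from \cite{KV} throughout, a fourth moment computation for tightness,
and a second array for the fast growing $q_j$. For $\nu=1$ there is another
route, by Stein's method, due to Hafouta \cite{Ha1}, \cite{Ha2} and to Hafouta
and Kifer \cite[Ch.~1]{HK}. The functional theorem in \cite{Ha2} assumes
$\phi$-mixing and moments of order greater than four, and it rests on Barbour's
diffusion approximation \cite{Ba}. We know of no proof for $\nu>1$ other than
the original one.

The purpose of this paper is to derive the whole theorem from one inequality.
If $W$ is a centered and normalized sum of any $L$ of the summands, with bounded
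weights, then
\begin{equation}\label{key0}
\big|E(We^{\bi uW})-\bi u\,EW^2\,Ee^{\bi uW}\big|\le C(1+u^2)L^{-\chi},
\qquad \bi=\sqrt{-1},
\end{equation}
for some $\chi>0$. Integration in $u$ gives all the joint Gaussian limits at
once, for linear and nonlinear $q_j$ alike. The imaginary part of (\ref{key0})
bounds a moment of $W$ of order greater than two, and this gives tightness.
Since we center the summands, (\ref{key0}) needs only the usual covariance
inequality between two $\sigma$-algebras. The expectations are handled
separately by rounding to a grid, and the limiting covariances by a weak
compactness argument. We use no blocks, mixingales or fourth moments, and no
result from the papers above. The only external input, beyond elementary
probability, is the standard criterion for weak convergence recalled in
Section \ref{sec6}.

Several ingredients are borrowed. The decomposition of $F$, and the idea of
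isolating the outermost site in a covariance, come from \cite{KV} and
\cite{Ki2}. The expansion behind (\ref{key0}) is Bolthausen's version
\cite{Bo} of Stein's method \cite{St}; see \cite{JP} and \cite{KMS} for its use
with approximable fields and with networks. Comparing two summands through the
distance between their sets of sites is Hafouta's idea \cite{Ha1}, and his
work is the closest to our Section \ref{sec3}. Lemma \ref{lemcov} is a weak
dependence inequality of the kind introduced in \cite{DL}. Moments of order
$2+\ve$ for dependent fields are obtained by a different, inductive argument
in \cite{BS}, and other moment bounds through Stein's method appear in
\cite{BRW}. Our Lemma \ref{lemmom} adapts the classical truncation inequality
for characteristic functions. The dyadic argument of Lemma \ref{lemtight} is
standard (cf.\ \cite{Mo}).

\section{Preliminaries and main results}\label{sec2}

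We keep the setting of \cite{Ki2}. Let $X(n)$, $n\in\bbZ^\nu$, be
$\bbR^\wp$-valued random vectors on $(\Omega,\cF,P)$, and let
$\cF_\Gamma\subset\cF$, $\Gamma\subset\bbZ^\nu$, be $\sigma$-algebras which
increase with $\Gamma$. We write $|\cdot|$ for Euclidean length and for
cardinality, and $U_r(\Gamma)$ for the set of lattice points within distance
$r$ of $\Gamma$. Put
\begin{gather*}
\varpi_{q,p}(\cG,\cH)=\sup\{\|E(g|\cG)-Eg\|_p:\ g\text{ is real, }
\cH\text{-measurable, }\|g\|_q\le1\},\\
\varpi_{q,p}(r)=\sup_{\dist(\Gamma,\Delta)\ge r}
|\Gamma\cup\Delta|^{-1}\varpi_{q,p}(\cF_\Gamma,\cF_\Delta),\\
X_r(n)=E(X(n)|\cF_{U_r(n)}),\qquad \beta_q(r)=\sup_n\|X(n)-X_r(n)\|_q,
\end{gather*}
where $\Gamma$ and $\Delta$ are finite and nonempty. Stationarity is required
only in the form
\begin{equation}\label{stat}
X(n)\text{ has law }\mu,\qquad (X(n),X(n'))\text{ has law }\mu_{n-n'},
\end{equation}
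and we set $\gamma_\theta=\|X(n)\|_\theta$. The function
$F:(\bbR^\wp)^\ell\to\bbR$ satisfies, for some $K,\iota>0$ and
$\kappa\in(0,1]$,
\begin{equation}\label{F}
\begin{gathered}
|F(x)-F(y)|\le K\Big(1+\sum_j|x_j|^\iota+\sum_j|y_j|^\iota\Big)
\sum_j|x_j-y_j|^\kappa,\\
|F(x)|\le K\Big(1+\sum_j|x_j|^\iota\Big).
\end{gathered}
\end{equation}
Subtracting a constant, we suppose that $\bar F=\int F\,d\mu^{\otimes\ell}=0$.

Let $1\le k\le\ell$ and $q_j(n)=jn$ for $j\le k$. For $j<i$ and $i>k$ we
require that $q_i:\bbZ^\nu_+\to\bbZ^\nu_+$ be injective and that, as
$|n|\to\infty$,
\begin{gather}
|q_i(n)|-|q_j(n)|-|n|\to\infty,\label{q1}\\
\inf_{n'\ne n}\big(|q_i(n')-q_i(n)|-|n'-n|\big)\to\infty,\label{q2}\\
\inf_{|n'|\ge\ve|n|}\big(|q_i(n')|-|q_j(n)|-|n'-n|\big)\to\infty
\quad\text{for each }\ve>0.\label{q3}
\end{gather}
Two further monotonicity conditions on $|q_i|$ imposed in \cite{Ki2} will not
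be needed. By (\ref{q1}), for all sufficiently large $|n|$,
\begin{equation}\label{gap}
|q_i(n)|-|q_j(n)|\ge|n|\quad\text{whenever }1\le j<i\le\ell.
\end{equation}

\begin{assumption}\label{ass}
Let $d=(\ell-1)\wp$. There are $p,q\ge1$, $m\ge4$ and $0<\delta\le\kappa$ such
that $p\kappa>d$,
\begin{gather*}
\sum_{r\ge1}r^{5\nu}\big(\varpi_{q,p}(r)+\beta_q^\delta(r)\big)<\infty,\\
\gamma_m<\infty,\quad\gamma_{2q\iota}<\infty\quad\text{and}\quad
\frac1p+\frac{\iota+1}m+\frac\delta q\le\frac12.
\end{gather*}
\end{assumption}

We have $F=F_1+\dots+F_\ell$, where
\[
F_i(x_1,\dots,x_i)=\int F\,d\mu(x_{i+1})\cdots d\mu(x_\ell)
-\int F\,d\mu(x_i)\cdots d\mu(x_\ell).
\]
Each $F_i$ satisfies (\ref{F}) with some other $K$, and
\begin{equation}\label{zero}
\int F_i(x_1,\dots,x_i)\,d\mu(x_i)=0\quad\text{for all }x_1,\dots,x_{i-1}.
\end{equation}
For $t\in[0,\infty)^\nu$ let $\Delta_{i,N}(t)$ consist of those
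$n\in\bbZ_+^\nu$ for which $in\le Nt$ if $i\le k$, and $n\le Nt$ if $i>k$, the
inequalities being coordinatewise. Define
\[
Y_{i,n}=F_i(X(q_1(n)),\dots,X(q_i(n))),\qquad
\xi_{i,N}(t)=N^{-\nu/2}\sum_{n\in\Delta_{i,N}(t)}Y_{i,n},
\]
so that
\begin{equation}\label{dec}
\xi_N(t)=\sum_{i\le k}\xi_{i,N}(it)+\sum_{i>k}\xi_{i,N}(t).
\end{equation}

It remains to describe the covariances. For $i,j\le k$ let $\up=\gcd(i,j)$,
$i'=i/\up$ and $j'=j/\up$. For $u\in\bbZ^\nu$ let $c_{i,j}(\up u)$ be the
integral of $F_i(x_1,\dots,x_i)F_j(y_1,\dots,y_j)$ when the pairs
$(x_{\alpha i'},y_{\alpha j'})$, $\alpha=1,\dots,\up$, have the laws
$\mu_{\alpha u}$, every other variable has the law $\mu$, and all these pairs
and single variables are independent. Set
\begin{equation}\label{D}
D_{i,j}=\begin{cases}
(\up/ij)^\nu\sum_{u\in\bbZ^\nu}c_{i,j}(\up u)&\text{if }i,j\le k,\\
\int F_i^2\,d\mu^{\otimes i}&\text{if }i=j>k,\\
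0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm}
Assume (\ref{stat})--(\ref{q3}) and Assumption \ref{ass}. Then the series in
(\ref{D}) converge absolutely, and on each cube $[0,T]^\nu$, $T\ge1$, the
field $(\xi_{1,N},\dots,\xi_{\ell,N})$ converges in distribution to a
continuous centered Gaussian field $(\eta_1,\dots,\eta_\ell)$ with
\[
E\eta_i(s)\eta_j(t)=D_{i,j}\prod_{l=1}^\nu\min(s_l,t_l).
\]
In particular, $(\eta_1,\dots,\eta_k),\eta_{k+1},\dots,\eta_\ell$ are
independent. Moreover, $\xi_N$ converges in distribution on $[0,1]^\nu$ to the
Gaussian field
\[
\xi(t)=\sum_{i\le k}\eta_i(it)+\sum_{i>k}\eta_i(t).
\]
\end{theorem}

Convergence holds for the supremum norm, and so also in the Skorokhod space
of \cite{BW}.

\begin{remark}
This is Theorem 2.2 of \cite{Ki2}, with two misprints of the arXiv version
corrected. The exponent $\nu$ in (\ref{D}) is missing there, and so is the
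factor $\prod_lt_l$ in the variance of $\eta_i(t)$ for $i>k$. Both are dictated
by the computations in Section 4 of that paper. For instance, if the $X(n)$ are
independent standard normal variables, $k=\ell=2$ and $F=x_2$, then
$\Var\xi_{2,N}(t)\to2^{-\nu}\prod_lt_l$.
\end{remark}

\begin{remark}
Assumption \ref{ass} does not guarantee fourth moments of the summands, so it
matters that we avoid them. Take $\ell=1$, real i.i.d.\ $X(n)$ with
$\gamma_7<\infty=\gamma_8$, and $F(x)=x^2-\gamma_2^2$. The assumption holds with
$\iota=2$, $\kappa=q=1$, $m=7$ and $p=1/\delta=28$, but $EY_{1,n}^4=\infty$.
\end{remark}

\section{Covariance and characteristic function estimates}\label{sec3}

Below $C$ denotes constants depending only on the data of Section \ref{sec2}
and on $T$, and $r$ is a positive integer. Assumption \ref{ass} gives
$\varpi_{q,p}(r)\le Cr^{-5\nu}$, $\beta_q^\delta(r)\le Cr^{-4\nu}$,
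$p'=p/(p-1)\le2$ and $\theta:=\min(3,m/\iota)>2$.

For a finite nonempty $Q\subset\bbZ^\nu$ and a complex random variable $V$,
write $E_{Q,r}V=E(V|\cF_{U_r(Q)})$ and introduce the norm
\[
[V]_Q=\|V\|_{\max(q,2)}+|Q|^{-1}\sup_{r\ge1}r^{4\nu}\|V-E_{Q,r}V\|_2.
\]
As $E_{Q,r}$ is an orthogonal projection, we may bound $[V]_Q$ from above by
putting any $\cF_{U_r(Q)}$-measurable variable in place of $E_{Q,r}V$. We write
$\Cov(V,V')=EVV'-EV\,EV'$.

\begin{lemma}\label{lemcov}
For all $Q,Q'$ and $V,V'$ with finite norms $[V]_Q$ and $[V']_{Q'}$,
\[
|\Cov(V,V')|\le C(|Q|+|Q'|)(1+\dist(Q,Q'))^{-4\nu}[V]_Q[V']_{Q'}.
\]
\end{lemma}
\begin{proof}
Suppose that $\dist(Q,Q')\ge3r$. The sets $U_r(Q)$ and $U_r(Q')$ are at
distance at least $r$ and contain at most $C(|Q|+|Q'|)r^\nu$ points. If $g$ is
$\cF_{U_r(Q)}$-measurable and $h$ is $\cF_{U_r(Q')}$-measurable, then
$\Cov(g,h)=E\big(g(E_{Q,r}h-Eh)\big)$, and H\"older's inequality gives
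\begin{equation}\label{mix}
|\Cov(g,h)|\le C(|Q|+|Q'|)r^{-4\nu}\|g\|_{p'}\|h\|_q.
\end{equation}
Take $r=\lfloor\dist(Q,Q')/3\rfloor$, $g=E_{Q,r}V$ and $h=E_{Q',r}V'$. By the
Cauchy--Schwarz inequality, $\Cov(g,h)$ differs from $\Cov(V,V')$ by at most
$(|Q|+|Q'|)r^{-4\nu}[V]_Q[V']_{Q'}$. If $\dist(Q,Q')<3$, the Cauchy--Schwarz
inequality alone suffices.
\end{proof}

Let $G$ be any function satisfying bounds of the form (\ref{F}). Using the
first bound for $|x-y|\le1$ and the second for $|x-y|>1$, we get
$|G(x)-G(y)|\le C_G(1+|x|+|y|)^\iota|x-y|^\delta$. Since
$\iota/m+\delta/q\le1/2$, random vectors $V,V'$ satisfy
\begin{equation}\label{hold}
\|G(V)-G(V')\|_2\le C_G(1+\|V\|_m+\|V'\|_m)^\iota\|V-V'\|_q^\delta.
\end{equation}
Approximating $X$ by $X_r$ and recalling that $\gamma_{2q\iota}<\infty$, we
obtain
\begin{equation}\label{loc}
[G(X(n_1),\dots,X(n_h))]_{\{n_1,\dots,n_h\}}\le C_G
\quad\text{for all }n_1,\dots,n_h\in\bbZ^\nu.
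\end{equation}

The next lemma allows us to center the summands.

\begin{lemma}\label{lemmean}
$\sum_{n\in\bbZ_+^\nu}|EY_{i,n}|<\infty$ for every $i$.
\end{lemma}
\begin{proof}
By (\ref{zero}), $EY_{1,n}=0$. Let $i\ge2$, let $|n|$ be large and put
$r=\lfloor|n|/3\rfloor$. Let $V=(X(q_j(n)))_{j<i}$ and $V'=X(q_i(n))$, and
define $V_r,V_r'$ in the same way from $X_r$. For $0<\ve\le1$, round the
coordinates of $V_r$ down to get a vector $\hat V$ with values in
$\Lambda=\ve\bbZ^{(i-1)\wp}$. By (\ref{hold}) and (\ref{F}),
\[
|EY_{i,n}-EF_i(\hat V,V_r')|\le C(r^{-4\nu}+\ve^\kappa).
\]
For $z\in\Lambda$ we have $EF_i(z,V')=0$, so
$|EF_i(z,V_r')|\le Cr^{-4\nu}(1+|z|)^\iota$ by (\ref{hold}). Also
$\|F_i(z,V_r')\|_q\le C(1+|z|)^\iota$, because conditional expectation contracts
$L^{\max(1,q\iota)}$. In view of (\ref{gap}) we can apply (\ref{mix}) to
$g=\one_{\{\hat V=z\}}$ and $h=F_i(z,V_r')$. Summing over $z$ and using
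H\"older's inequality, we find
\begin{align*}
|EF_i(\hat V,V_r')|&\le Cr^{-4\nu}\sum_{z\in\Lambda}(1+|z|)^\iota
P(\hat V=z)^{1/p'}\\
&\le Cr^{-4\nu}\big\|(1+|\hat V|)^{\iota+1}\big\|_{p'}
\Big(\sum_{z\in\Lambda}(1+|z|)^{-p}\Big)^{1/p}\le Cr^{-4\nu}\ve^{-d/p},
\end{align*}
since $(\iota+1)p'\le m$ and $p>d$. As $d/p<\kappa$, the choice
$\ve^\kappa=r^{-2\nu}$ gives $|EY_{i,n}|\le C|n|^{-2\nu}$.
\end{proof}

From now on $a,b$ denote indices $(i,n)\in\{1,\dots,\ell\}\times\bbZ_+^\nu$.
Put
\begin{gather*}
Q_{(i,n)}=\{q_1(n),\dots,q_i(n)\},\qquad\rho(a,b)=\dist(Q_a,Q_b),\\
w(a,b)=(1+\rho(a,b))^{-2\nu}.
\end{gather*}
The $q_j$ are injective, so each lattice point lies in at most $\ell^2$ of the
sets $Q_b$. Hence for all $a$ and $R\ge0$,
\begin{equation}\label{count}
|\{b:\rho(a,b)\le R\}|\le C(1+R)^\nu,\qquad
\sum_{b:\,\rho(a,b)\ge R}w(a,b)\le C(1+R)^{-\nu},
\end{equation}
the second bound following from the first by dyadic summation.

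We have $\|Y_a\|_\theta\le C$ by (\ref{F}). If $f:\bbR\to\bbR$ is $1$-Lipschitz
and $f(0)=0$, then $[f(Y_a)]_{Q_a}\le[Y_a]_{Q_a}\le C$ by (\ref{loc}), and Lemma
\ref{lemcov} yields
\begin{equation}\label{cov}
|\Cov(f(Y_a),f(Y_b))|\le Cw(a,b)^2.
\end{equation}
This covariance is also at most $\sup_a\|f(Y_a)\|_2^2$. Take the geometric mean
of the two bounds and sum by (\ref{count}). For finite sets $A$ and real
$|\lambda_a|\le1$ we get
\begin{equation}\label{var}
\Var\sum_{a\in A}\lambda_af(Y_a)\le C|A|\sup_a\|f(Y_a)\|_2.
\end{equation}

We can now prove the main estimate. For a real $W\in L^2$ set
\[
\Phi_W(u)=E(We^{\bi uW})-\bi u\,EW^2\,Ee^{\bi uW},\qquad u\in\bbR.
\]

\begin{proposition}\label{propkey}
Let $A$ be a set of $L\ge1$ indices, let $\lambda_a\in[-1,1]$, and put
$W=L^{-1/2}\sum_{a\in A}\lambda_a(Y_a-EY_a)$. Then $EW^2\le C$ and
\[
|\Phi_W(u)|\le C(1+u^2)L^{-\chi},\quad\text{where }\chi=(\theta-2)/80.
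\]
\end{proposition}
\begin{proof}
Let $M=L^{1/20}$, $\tau(y)=\max(-M,\min(y,M))$ and
\[
Z_a=L^{-1/2}\lambda_a(\tau(Y_a)-E\tau(Y_a)),\qquad V=\sum_{a\in A}Z_a.
\]
Then $|Z_a|\le2ML^{-1/2}$, $[Z_a]_{Q_a}\le CL^{-1/2}$ and
$\|Y_a-\tau(Y_a)\|_2\le CM^{1-\theta/2}$. Apply (\ref{var}) to the functions
$y$, $\tau(y)$ and $y-\tau(y)$. This gives $\|W\|_2+\|V\|_2\le C$ and
$\|W-V\|_2\le CM^{(2-\theta)/4}=CL^{-\chi}$. Since
$|e^{\bi uW}-e^{\bi uV}|\le|u||W-V|$, it follows that
$|\Phi_W(u)-\Phi_V(u)|\le C(1+u^2)L^{-\chi}$. It remains to estimate $\Phi_V$.

For $a,b\in A$ write $a\sim b$ if $\rho(a,b)\le R:=L^{2/(5\nu)}$. By
(\ref{count}), each $a$ has at most $CL^{2/5}$ such neighbors. Put
$V_a=\sum_{b\sim a}Z_b$ and $H=\sum_aZ_aV_a$. Multiply the identity
\[
e^{\bi uV}=e^{\bi u(V-V_a)}+\bi uV_ae^{\bi uV}
+(1-e^{-\bi uV_a}-\bi uV_a)e^{\bi uV}
\]
by $Z_a$, sum over $a$ and take expectations. We obtain
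\begin{equation}\label{three}
|\Phi_V(u)|\le\sum_a\big|EZ_ae^{\bi u(V-V_a)}\big|+|u|\,E|H-EV^2|
+u^2\sum_aE|Z_a|V_a^2.
\end{equation}

In the first sum fix $a$ and let $Q=\bigcup_{b\not\sim a}Q_b$. If $Q$ is empty,
the term vanishes. Otherwise $\dist(Q_a,Q)>R$ and $|Q|\le\ell L$, and there are
at most $\ell^2|Q|$ indices $b\not\sim a$. Approximating each of these $Z_b$ by
$E_{Q_b,r}Z_b$ shows that $[e^{\bi u(V-V_a)}]_Q\le C(1+|u|)$. As $EZ_a=0$, Lemma
\ref{lemcov} bounds the first sum by
\[
C(1+|u|)\,L\cdot LR^{-4\nu}L^{-1/2}=C(1+|u|)L^{-1/10}.
\]

For the middle term, (\ref{cov}) and (\ref{count}) give
$|EH-EV^2|\le CR^{-\nu}=CL^{-2/5}$. Approximating $Z_aZ_b$ by
$(E_{Q_a,r}Z_a)(E_{Q_b,r}Z_b)$ we see that $[Z_aZ_b]_{Q_a\cup Q_b}\le CM/L$. So
by Lemma \ref{lemcov},
\[
|\Cov(Z_aZ_b,Z_{a'}Z_{b'})|\le CM^2L^{-2}
\big(w(a,a')+w(a,b')+w(b,a')+w(b,b')\big).
\]
Sum over $a\sim b$ and $a'\sim b'$. By symmetry and (\ref{count}),
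\[
\Var H\le CM^2L^{-2}(L^{2/5})^2\sum_{a,a'\in A}w(a,a')\le CM^2L^{-1/5}.
\]
Thus $E|H-EV^2|\le CML^{-1/10}$.

Finally, $EV_a^2\le CL^{-3/5}$ by (\ref{var}), so the last sum in
(\ref{three}) is at most $CL\cdot ML^{-1/2}L^{-3/5}=CML^{-1/10}$. Since
$ML^{-1/10}=L^{-1/20}\le L^{-\chi}$, the proof is complete.
\end{proof}

\section{Limiting covariances}\label{sec4}

We first find the limits of $B_{i,j}(n,n')=\Cov(Y_{i,n},Y_{j,n'})$.

\begin{lemma}\label{lemlim}
Let $(n,n')$ run through a sequence with $|n|,|n'|\to\infty$.

(i) If $|q_i(n)-q_j(n')|\to\infty$, then $B_{i,j}(n,n')\to0$.

(ii) If $i,j\le k$ and $in-jn'=\up u$ is fixed, then
$B_{i,j}(n,n')\to c_{i,j}(\up u)$.

(iii) If $i=j$ and $n=n'$, then $B_{i,j}(n,n')\to\int F_i^2\,d\mu^{\otimes i}$.
\end{lemma}
\begin{proof}
The laws of $\big((X(q_\sigma(n)))_{\sigma\le i},
(X(q_{\sigma'}(n')))_{\sigma'\le j}\big)$ are tight. It is enough to consider
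subsequences along which they converge, say to $\pi$. The products
$Y_{i,n}Y_{j,n'}$ are bounded in $L^{\theta/2}$, hence uniformly integrable,
and $EY_{i,n}\to0$. Therefore
\[
B_{i,j}(n,n')\to\int F_i(x)F_j(y)\,d\pi(x,y).
\]
Suppose that the $i+j$ sites are divided into two groups whose distance tends
to infinity. Then the corresponding groups of variables are independent under
$\pi$. Indeed, Lemma \ref{lemcov} and (\ref{loc}), applied to the functions
$G(z)=e^{\bi\langle v,z\rangle}$, show that the characteristic function of
$\pi$ factors.

In case (i), by symmetry and after passing to a further subsequence, we may
suppose that $|q_i(n)|\ge|q_j(n')|$. By (\ref{gap}) and the hypothesis, the
distance from $q_i(n)$ to all the other sites then tends to infinity. So $x_i$
is independent of the other variables, and the integral vanishes by
(\ref{zero}).

In case (ii), $\sigma n-\sigma'n'=(\sigma-\sigma'i/j)n+\sigma'\up u/j$ tends to
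infinity unless $(\sigma,\sigma')=(\alpha i',\alpha j')$ for some $\alpha$, and
then it equals $\alpha u$. Together with (\ref{stat}) and (\ref{gap}), this
identifies $\pi$ as the law defining $c_{i,j}(\up u)$.

In case (iii), $x=y$ under $\pi$, and $x_1,\dots,x_i$ are independent by
(\ref{gap}).
\end{proof}

\begin{proposition}\label{propcov}
The series in (\ref{D}) converge absolutely, and for $s,t\in[0,T]^\nu$,
\[
\lim_{N\to\infty}\Cov(\xi_{i,N}(s),\xi_{j,N}(t))
=D_{i,j}\prod_{l=1}^\nu\min(s_l,t_l).
\]
\end{proposition}
\begin{proof}
Let $i\ge j$, $\Pi=\prod_l\min(s_l,t_l)$ and
$P_N=\Delta_{i,N}(s)\times\Delta_{j,N}(t)$. The covariance equals
$N^{-\nu}\sum_{P_N}B_{i,j}(n,n')$. By (\ref{cov}) and (\ref{count}),
\begin{equation}\label{rows}
\sup_n\sum_{n'}|B_{i,j}(n,n')|^{1/2}+\sup_{n'}\sum_n|B_{i,j}(n,n')|^{1/2}\le C,
\end{equation}
and the same holds without the square roots. In particular, the pairs with
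$\min(|n|,|n'|)\le R$ contribute $o(1)$ as $N\to\infty$, for any fixed $R$. Let
$\ve_R$ be the supremum of $|B_{i,j}(n,n')|$ over the pairs for which $|n|$,
$|n'|$ and $|q_i(n)-q_j(n')|$ all exceed $R$. These pairs contribute at most
$C\ve_R^{1/2}$ by (\ref{rows}), and $\ve_R\to0$ as $R\to\infty$ by Lemma
\ref{lemlim}(i). So it suffices to compute $\lim_R\lim_N\Sigma_{N,R}$, where
\[
\Sigma_{N,R}=N^{-\nu}\sum_{(n,n')\in P_N:\ |q_i(n)-q_j(n')|\le R}B_{i,j}(n,n').
\]

Let $i,j\le k$. Then $in-jn'=\up u$ with $u\in\bbZ^\nu$. For fixed $u_l$, the
solutions of $in_l-jn_l'=\up u_l$ have $in_l$ running through an arithmetic
progression of step $ij/\up$. Hence $P_N$ contains
$\prod_l(N\up\min(s_l,t_l)/(ij)+O(1))$ pairs with a given $u$, and by Lemma
\ref{lemlim}(ii),
\[
\lim_N\Sigma_{N,R}=\Pi\,(\up/ij)^\nu\sum_{|\up u|\le R}c_{i,j}(\up u).
\]
The same computation for $|B_{i,j}|$ with $s=t=(1,\dots,1)$, together with
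(\ref{rows}), proves absolute convergence. Now let $R\to\infty$.

Let $i=j>k$. By (\ref{q2}), only finitely many pairs with $n\ne n'$ satisfy
$|q_i(n)-q_i(n')|\le R$. So $\Sigma_{N,R}\to\Pi D_{i,i}$ by Lemma
\ref{lemlim}(iii).

Let $i>j$ and $i>k$, and fix $\ve>0$. For large $N$, no pair in $\Sigma_{N,R}$
has $|n|\ge\ve N$. Indeed, along a sequence of such pairs we would have
$|q_j(n')|\ge|q_i(n)|-R\to\infty$, hence $|n'|\to\infty$, while
$|n|\ge\ve|n'|/(T\sqrt\nu)$. This contradicts (\ref{q3}). Thus
$\limsup_N|\Sigma_{N,R}|\le C\ve^\nu$ by (\ref{rows}), and so
$\Sigma_{N,R}\to0$.
\end{proof}

\section{Tightness estimates}\label{sec5}

The polynomial rate in Proposition \ref{propkey} improves the second moment
bound.

\begin{lemma}\label{lemmom}
There is $\theta'>2$ such that for all $i$ and all finite
$\Delta\subset\bbZ_+^\nu$, the sum $S_i(\Delta)=\sum_{n\in\Delta}Y_{i,n}$
satisfies $\|S_i(\Delta)\|_{\theta'}\le C|\Delta|^{1/2}$.
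\end{lemma}
\begin{proof}
Let $L=|\Delta|\ge1$ and $W=L^{-1/2}(S_i(\Delta)-ES_i(\Delta))$. By Lemma
\ref{lemmean}, it suffices to bound $\|W\|_{\theta'}$. For $0<u\le2$,
Proposition \ref{propkey} gives
\[
E\Big(W^2-\frac{W\sin uW}u\Big)=EW^2\,E(1-\cos uW)
-\frac{\operatorname{Im}\Phi_W(u)}u\le C\big(u^2+u^{-1}L^{-\chi}\big).
\]
The integrand on the left is nonnegative, and it is at least $W^2/2$ when
$|W|\ge2/u$. Taking $u=2/y$ we get
\[
g(y):=EW^2\one_{\{|W|>y\}}\le C(y^{-2}+yL^{-\chi}),\qquad y\ge1.
\]
Thus $g(y)\le Cy^{-2}$ for $1\le y\le L^{\chi/3}$. For larger $y$ we have the two
bounds
\[
g(y)\le g(L^{\chi/3})\le CL^{-2\chi/3},\qquad
g(y)\le y^{2-\theta}E|W|^\theta\le CL^{\theta/2}y^{2-\theta},
\]
the last one by Minkowski's inequality. In their geometric mean with weights
$1-\omega$ and $\omega=4\chi/(3\theta+4\chi)$, the powers of $L$ cancel. So
$g(y)\le Cy^{-2\ve}$ for all $y\ge1$, where $2\ve=\omega(\theta-2)\in(0,1)$. As
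$g\le EW^2\le C$,
\[
E|W|^{2+\ve}=\ve\int_0^\infty y^{\ve-1}g(y)\,dy\le C.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemtight}
Let $\alpha=1/2-1/\theta'>0$. For all $i$, $N$ and $\ve>0$,
\[
\Big\|\sup_{s,t\in[0,T]^\nu,\ |s-t|\le\ve}|\xi_{i,N}(t)-\xi_{i,N}(s)|
\Big\|_{\theta'}\le C(\ve+N^{-1})^\alpha.
\]
\end{lemma}
\begin{proof}
A dyadic box of shape $h\in\bbZ_+^\nu$ is a set
$\bbZ^\nu\cap\prod_l[z_l2^{h_l},(z_l+1)2^{h_l})$ with $z\in\bbZ_+^\nu$. Let $M_h$
be the maximum of $|S_i(\Delta)|$ over those contained in $[0,TN]^\nu$. There
are at most $C\prod_l(N/2^{h_l})$ of them. Bounding the maximum of the
$\theta'$-th powers by their sum, we get from Lemma \ref{lemmom} that
\begin{equation}\label{dyad}
N^{-\nu/2}\|M_h\|_{\theta'}\le C\prod_{l=1}^\nu(2^{h_l}/N)^\alpha.
\end{equation}

By the triangle inequality, we may restrict the supremum to $s,t$ which differ
in one fixed coordinate, say the first. Then
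$|\xi_{i,N}(t)-\xi_{i,N}(s)|=N^{-\nu/2}|S_i(\Delta)|$ for a box
$\Delta\subset[0,TN]^\nu$ whose first side has at most $\ve N+1$ points. An
interval of integers is partitioned by its maximal dyadic subintervals, and at
most two of them have any given length. So $\Delta$ is a disjoint union of
dyadic boxes, at most $2^\nu$ of each shape. Hence
$|S_i(\Delta)|\le2^\nu\sum_hM_h$, where $2^{h_1}\le\ve N+1$ and
$2^{h_l}\le TN+1$ for all $l$. This bound does not depend on $s,t$, and it
remains to sum the geometric series in (\ref{dyad}).
\end{proof}

\section{Gaussian limits}\label{sec6}

We now prove Theorem \ref{thm}. Let $W$ be as in Proposition \ref{propkey},
$\sigma^2=EW^2$ and $\varphi(u)=Ee^{\bi uW}$. Then
$\varphi'(u)+\sigma^2u\varphi(u)=\bi\Phi_W(u)$ and $\varphi(0)=1$, whence
\begin{equation}\label{ode}
\big|\varphi(u)-e^{-\sigma^2u^2/2}\big|
=\Big|\int_0^ue^{-\sigma^2(u^2-v^2)/2}\Phi_W(v)\,dv\Big|
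\le C|u|(1+u^2)L^{-\chi}.
\end{equation}
Consider a finite linear combination $\zeta_N=\sum_jd_j\xi_{i_j,N}(t^{(j)})$
with $t^{(j)}\in[0,T]^\nu$ and, without loss of generality,
$\sum_j|d_j|\le1$. Then $\zeta_N-E\zeta_N=(L/N^\nu)^{1/2}W$, where $W$ is built
on the set $A=\{1,\dots,\ell\}\times(\bbZ^\nu\cap[0,TN]^\nu)$, and
$L/N^\nu\to\ell T^\nu$. By Lemma \ref{lemmean}, $E\zeta_N\to0$, and by
Proposition \ref{propcov}, $\Var\zeta_N$ converges. So (\ref{ode}) shows that
$\zeta_N$ converges to a centered, possibly degenerate, normal law with the
limiting variance. By the Cram\'er--Wold device, the finite dimensional
distributions of $(\xi_{1,N},\dots,\xi_{\ell,N})$ converge to the centered
Gaussian ones with the covariances stated in the theorem.

Next we use the standard criterion \cite[Theorems 1.5.4, 1.5.7 and Addendum
1.5.8]{VW}. Suppose that bounded $\bbR^\ell$-valued random functions $\Xi_N$ on
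a cube have convergent finite dimensional distributions, and that for each
$y>0$,
\[
\lim_{\ve\to0}\limsup_{N\to\infty}
P\Big(\sup_{|s-t|\le\ve}|\Xi_N(t)-\Xi_N(s)|>y\Big)=0.
\]
Then $\Xi_N$ converges in distribution, for the supremum norm, to a field with
continuous paths. For $\Xi_N=(\xi_{1,N},\dots,\xi_{\ell,N})$ the displayed
condition follows from Lemma \ref{lemtight}. No question of measurability
arises, since $\Xi_N$ is a linear function of finitely many random variables.
This proves the convergence to $(\eta_1,\dots,\eta_\ell)$.

The asserted independence holds because these fields are jointly Gaussian and
the corresponding $D_{i,j}$ vanish. Finally, take $T=k$. By (\ref{dec}), $\xi_N$
is the image of $\Xi_N$ under a fixed continuous linear map. Hence $\xi_N$
converges in distribution to $\xi$, and $\xi$ is Gaussian. \qed

\end{document}
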